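\documentclass[11pt,reqno,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb,amsthm,enumitem}

\setlist{noitemsep}
\setlist[enumerate,1]{label=\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bfseries The c-map with instantons}
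\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We construct the D-instanton corrections of the c-map without
  assuming that the charges are mutually local.
  A variation of BPS structures of at most exponential growth is shown
  to determine, at large radius, hyperKähler and quaternionic Kähler
  metrics that are smooth across all walls of marginal stability.
  If the projective special Kähler manifold is complete, the growth
  bound is uniform and the one-loop parameter is large, then the
  quaternionic Kähler metric is complete.
  Every complete simply-connected projective special Kähler manifold
  of positive dimension carries such data with non-trivial
  wall-crossing.
\end{abstract}

\section{Introduction}

Many of the known quaternionic Kähler metrics of negative scalar
curvature have their origin in string theory.
The duality between the type IIA and type IIB theories leads to the
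c-map \cite{CFG,FS}, which turns a projective special Kähler
manifold~\(S\) of complex dimension~\(n\) into a quaternionic Kähler
manifold of real dimension \(4n+4\).
Geometrically, one twists the cotangent bundle of the cone over~\(S\)
\cite{MS15}.
This is an instance of the hyperKähler/quaternionic Kähler
correspondence \cite{Haydys,ACDM,MS14}.

Macia and Swann \cite{MS20} studied the c-map on Lie groups, motivated
by Alekseevsky's conjecture on homogeneous quaternionic Kähler
manifolds.
That conjecture has since been proved by Böhm and Lafuente \cite{BL},
and the main questions now concern complete metrics with little
symmetry.
In particular, no complete example of finite volume is known apart
from the locally symmetric ones, see \cite[\S14]{Ye}.
The c-map metric has a one-loop deformation \cite{RSV} with a real
parameter~\(c\).
For \(c\geqslant0\) it is complete in many cases \cite{CDS}, and some
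quotients have an end of finite volume \cite{CRT}.
However, all these metrics are locally invariant under a Heisenberg
group.
String theory predicts further corrections, due to instantons, which
break this symmetry.

The expected form of the D-instanton corrections has been known since
2008.
Gaiotto, Moore and Neitzke \cite{GMN} proposed to construct
hyperKähler metrics from a non-linear Riemann--Hilbert problem, whose
jumps are prescribed by integers \(\Omega(\gamma)\) indexed by a
lattice of charges.
These integers are discontinuous along real hypersurfaces, the walls of
marginal stability, which may be dense.
The wall-crossing formula of Kontsevich and Soibelman \cite{KS08}
should nevertheless make the metric smooth, see also \cite{Neitzke}.
The quaternionic Kähler version is due to Alexandrov, Pioline,
Saueressig and Vandoren \cite{APSV}, and its relation to the hyperKähler
one to Alexandrov, Persson and Pioline \cite{APP}.
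Mathematical treatments cover formal solutions \cite{FGS} and
particular models \cite{Garza,FZ}.
On the quaternionic Kähler side, Cortés and Tulli \cite{CT} constructed
the metric when the charges are mutually local, in which case the
problem is linear and no wall-crossing occurs.
We know of no proof for general charges, and of no earlier completeness
theorem for the corrected c-map.

The purpose of this paper is to supply both.
Our only hypotheses on \(\Omega\) are the wall-crossing formula, the
support property and an exponential bound.
Theorem~\ref{thm:hk} shows that the construction of \cite{GMN} then
gives a smooth hyperKähler metric at large radius, and
Theorem~\ref{thm:qk} gives the corrected c-map.
In Theorem~\ref{thm:complete} we prove that the corrected c-map metric
is \emph{complete} if \(S\) is complete, the bounds are uniform and
\(c\) is large.
Finally, Theorem~\ref{thm:examples} provides such data, with genuine
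wall-crossing, on every complete simply-connected~\(S\) of positive
dimension.
This includes the groups of \cite{MS20}.
In dimension four the integers \(\Omega(\gamma)\) may be prescribed
freely, subject to the growth bound, and we obtain complete Einstein
metrics with an end of finite volume.

The Riemann--Hilbert problem, and the idea of solving it by iteration,
are from \cite{GMN}.
The analytic convergence of products of wall-crossing maps was studied
by Bridgeland \cite{Bridgeland} and by Kontsevich and Soibelman
\cite{KS22}.
We collect the jumps into twelve analytic maps, freeze these at one
point of the base, and solve a \(\bar\partial\)-equation that depends
smoothly on all parameters.
Wall-crossing then only changes the solution by constant symplectic
maps.
Completeness rests on the observation that a large value of~\(c\) puts
the whole quaternionic Kähler manifold in the region where this
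equation is a small perturbation.

We do not obtain metrics of finite total volume.
Nor do we treat singular fibres, five-brane instantons, or spectra of
faster than exponential growth, such as those expected for compact
Calabi--Yau threefolds.

\section{The semi-flat metric}
\label{sec:sf}

Let \(B\) be a complex manifold of dimension~\(m\), and let \(\Lambda\)
be a local system of lattices of rank \(2m\) on \(B\) with a
non-degenerate integral skew form \(\langle\cdot,\cdot\rangle\).
Elements of \(\Lambda\) are called \emph{charges}.
Put \(W=\operatorname{Hom}(\Lambda,\bR)\) and
\(\gamma^\sharp=\langle\cdot,\gamma\rangle\in W\).
Define a symplectic form on \(W\) and a Hermitian form on \(W_\bC\) by
\[
  Q(\gamma^\sharp,\gamma'^\sharp)=\langle\gamma,\gamma'\rangle,
  \qquad h(v,w)=iQ(v,\bar w).
\]
A \emph{central charge} is a holomorphic section \(Z\) of \(W_\bC\) such
that \(E_b=dZ(T^{1,0}_bB)\) is Lagrangian and \(h\) is non-degenerate on
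\(E_b\), for all~\(b\).
This is a special pseudo-Kähler structure with a lattice \cite{Freed}.
We write \(Z_\gamma=Z(\gamma)\).
As \(W_\bC=E\oplus\bar E\), each map \(\Im(e^{-i\phi}Z)\) is a local
diffeomorphism from \(B\) to~\(W\).

Choose a continuous \(h\)-orthogonal splitting \(E=E^+\oplus E^-\) into
positive and negative parts.
Let \(|\cdot|\) be the Hermitian norm on \(W_\bC\) for which
\(E^\pm\), \(\bar E^\pm\) are orthogonal and \(|v|^2=|h(v,v)|\) on each
of them.
The dual norm is \(\|\gamma\|=|\gamma^\sharp|\).

Let \(M\to B\) be the bundle of maps \(\chi\colon\Lambda_b\to U(1)\)
with
\[
  \chi(\gamma+\gamma')=(-1)^{\langle\gamma,\gamma'\rangle}
  \chi(\gamma)\chi(\gamma').
\]
Locally we fix one such map \(\sigma\) with values \(\pm1\) and write
\(\chi=\sigma e^{i\theta}\), with \(\theta\in W/2\pi\Lambda^*\).
Another choice of \(\sigma\) adds a constant to~\(\theta\).
For \(\zeta\in\bC^*\) consider the \(W_\bC\)-valued function
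\[
  y^0(\zeta)=-\zeta^{-1}Z+i\theta-\zeta\bar Z .
\]
The Lagrangian condition gives
\begin{equation}
  \label{eq:sf}
  y^0(\zeta)^*Q=\omega_1^0+\frac{1}{2i\zeta}\,\omega_+^0
  +\frac{\zeta}{2i}\,\bar\omega_+^0,
\end{equation}
where
\[
  \omega_1^0=Q(dZ\wedge d\bar Z)-\tfrac12Q(d\theta\wedge d\theta),
  \qquad
  \omega_+^0=\omega^0_2+i\omega^0_3=2Q(dZ\wedge d\theta).
\]
These are the Kähler forms of the \emph{semi-flat} pseudo-hyperKähler
metric
\[
  g^0=-2h(dZ,dZ)-2h(d\theta^E,d\theta^E),
\]
where \(d\theta^E\) is the component in~\(E\).
We measure tensors on \(M\) with the positive definite metric
\(\hat g^0=2|dZ|^2+|d\theta|^2\).
Up to linear isometry, the forms \(\omega_i^0\) at a point depend only
on the signature of~\(h|_E\).

In the projective special Kähler case, \(B=C\) is a principal
\(\bC^*\)-bundle over a manifold~\(S\) of dimension \(n=m-1\), the local
system comes from~\(S\), and \(Z\) is homogeneous of degree one.
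Moreover \(R^2=h(Z,Z)\) is positive, and \(h\) is negative definite on
the orthogonal complement of \(Z\) in~\(E\).
We take \(E^+=\bC Z\).
Then
\begin{equation}
  \label{eq:cone}
  |dZ|^2=dR^2+R^2(\varphi^2+g_S),
\end{equation}
with \(\varphi\) the connection form of the circle bundle \(\{R=1\}\)
and \(g_S\) the projective special Kähler metric.
Here \(g^0\) has signature \((4n,4)\).

\section{BPS structures}
\label{sec:bps}

For a charge \(\gamma\ne0\), define a transformation of \(W_\bC\) by
\[
  \cK_\gamma^k(y)=y+k\log\bigl(1-\sigma(\gamma)e^{y(\gamma)}\bigr)
  \gamma^\sharp,\qquad k\in\bZ,\quad \Re y(\gamma)<0 .
\]
Its derivative is a symplectic transvection, so it preserves~\(Q\).
Any ordered product of such maps, with all charges in one closed convex
cone containing no line and each occurring finitely often, makes sense
as a formal series \(y+\sum a_\gamma e^{y(\gamma)}\).
Indeed, only finitely many factors contribute to each coefficient.
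We call such a cone \emph{strict}.

The \emph{wall} of \(\gamma\) is
\[
  \cW_\gamma=\{(b,\phi)\in B\times S^1: Z_\gamma(b)\in\bR_{>0}e^{i\phi}\}.
\]
A point \((b,\phi)\) is \emph{regular} if the charges with
\(\Im(e^{-i\phi}Z_\gamma(b))=0\) are all proportional.
We say that \(b\) is \emph{generic} if all the points \((b,\phi)\) are
regular.
If \(\gamma\) and \(\gamma'\) are not proportional, then the real
analytic function \(\Im(Z_\gamma\bar Z_{\gamma'})\) is not identically
zero, since \(\Im Z\) is a local diffeomorphism.
Thus almost every \(b\) is generic.
The walls of marginal stability lie in the complement of the generic
set.
A piecewise smooth path in \(B\times S^1\) is \emph{generic} if its
points are regular, its ends and corners are on no wall, and it meets
each wall transversely in a finite set.

Suppose we are given integers \(\Omega(\gamma;b)=\Omega(-\gamma;b)\) at
the regular points of the walls \(\cW_\gamma\).
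The \emph{product along} a generic path has one factor
\(\cK_\gamma^{\pm\Omega(\gamma;b)}\) for each crossing of a wall, with
later factors on the left.
The sign is positive if \(\phi-\arg Z_\gamma\) increases at the
crossing.
Factors at the same point commute.
We use the wall-crossing formula of \cite{KS08} in the following form,
cf.~\cite[\S2]{KS14}.

\begin{definition}
  \label{def:bps}
  The integers \(\Omega\) form a \emph{variation of BPS structures} if
  the following holds.
  Let \(O\subset B\times S^1\) be an open set over which \(\Lambda\) is
  trivial, and suppose the charges of the walls with \(\Omega\ne0\)
  in~\(O\) lie in a strict cone.
  Then the formal product along any generic loop that is contractible
  in \(O\) is the identity.
\end{definition}

For \(U\subset B\), put \(\Omega_U(\gamma)=\sup_{b\in U}|\Omega(\gamma;b)|\).
The variation is \emph{convergent} if each point has a neighbourhood
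\(U\) and a constant \(K\) such that, on~\(U\),
\begin{equation}
  \label{eq:convergent}
  \|\gamma\|\leqslant K|Z_\gamma|\quad\text{if }\Omega_U(\gamma)\ne0,
  \qquad
  \sum_\gamma\Omega_U(\gamma)e^{-K|Z_\gamma|}\leqslant\tfrac12 .
\end{equation}
Equivalently, the support property and a bound
\(|\Omega(\gamma)|\leqslant ae^{a\|\gamma\|}\) hold locally uniformly.

Call \(b_0\) an \emph{\(\eps\)-weak} point if, for some
neighbourhood~\(U\), the numbers \(\mu_\gamma=|Z_\gamma(b_0)|\) satisfy
\begin{equation}
  \label{eq:weak}
  100\|\gamma\|\leqslant\mu_\gamma\quad\text{if }\Omega_U(\gamma)\ne0,
  \qquad
  \sum_\gamma\Omega_U(\gamma)e^{-\mu_\gamma}\leqslant\eps .
\end{equation}
Replacing \(Z\) by \(RZ\) changes neither the walls nor the norms.
As the \(\Omega_U(\gamma)\) are integers, \eqref{eq:convergent} implies
that the points of \(U\) are \(2^{-R/K}\)-weak for \(RZ\), once
\(R\geqslant100K\).

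We now fix an \(\eps\)-weak point \(b_0\) with
\(\eps\leqslant e^{-20}\), and use the norms at~\(b_0\).
We may take \(U\) simply-connected and so small that
\(|Z(b)-Z(b_0)|\leqslant1\) on~\(U\), and that the norms over \(U\) are
within a factor \(2\) of those at~\(b_0\).
Until Theorem~\ref{thm:hk}, constants implied by \(O(\cdot)\) depend only
on~\(m\).

A charge \(\gamma\) is \emph{adapted} to \(\zeta\in\bC^*\) if
\(\Omega_U(\gamma)\ne0\) and
\(|\arg Z_\gamma(b')-\arg\zeta|\leqslant\pi/4\) for some \(b'\in U\).
In this case \eqref{eq:weak} gives \(\mu_\gamma\geqslant20\) and
\begin{equation}
  \label{eq:adapted}
  \Re\bigl(e^{-i\arg\zeta}Z_\gamma(b)\bigr)\geqslant
  \Bigl(\frac{0.99}{\sqrt2}-0.02\Bigr)\mu_\gamma
  \geqslant\frac23\mu_\gamma
  \qquad\text{for all } b\in U.
\end{equation}
In particular, the charges adapted to \(\zeta\) lie in a strict cone.
Given \((b,\theta)\in U\times W\), write \(D_r\) for the ball of radius
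\(r\) in \(W_\bC\) centred at \(y^0(\zeta)\), and put
\[
  t=|\zeta|+|\zeta|^{-1}\geqslant2 .
\]

\begin{lemma}
  \label{lem:product}
  Consider an ordered product of maps \(\cK_\gamma^k\) in which each
  \(\gamma\) is adapted to~\(\zeta\), occurs at most four times and has
  \(|k|\leqslant\Omega_U(\gamma)\).
  Its finite subproducts converge uniformly on \(D_7\) to a holomorphic
  map \(A\) with
  \[
    A^*Q=Q,\qquad |A(y)-y|\leqslant4\eps e^{-t}.
  \]
  The map \(A\) depends only on the corresponding formal product.
\end{lemma}

\begin{proof}
  We have \(\Re y^0(\gamma)=-t\Re(e^{-i\arg\zeta}Z_\gamma(b))\).
  For \(y\in D_{10}\), \eqref{eq:weak} and \eqref{eq:adapted} thus give
  \begin{equation}
    \label{eq:small}
    |e^{y(\gamma)}|\leqslant e^{-3t\mu_\gamma/5}.
  \end{equation}
  Since \(3t\mu_\gamma/5\geqslant\mu_\gamma+t+\mu_\gamma/10\), it follows
  that
  \[
    |\cK_\gamma^k(y)-y|\leqslant
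    |k|\frac{\mu_\gamma}{50}e^{-3t\mu_\gamma/5}
    \leqslant|k|e^{-\mu_\gamma-t}.
  \]
  So every finite subproduct is defined on \(D_9\) and moves points by
  at most \(4\eps e^{-t}\).
  By Cauchy's estimate it has Lipschitz constant at most \(2\)
  on~\(D_8\).
  Inserting one more factor therefore changes its values on \(D_7\) by
  at most \(2|k|e^{-\mu_\gamma-t}\).
  These bounds are summable, which proves convergence and the two
  properties of~\(A\).

  The same estimates hold on the connected tube domain obtained by
  translating the balls by \(iW\) and by positive multiples of
  \(\Re y^0(\zeta)\).
  On this tube, a finite subproduct minus the identity is periodic under
  \(2\pi i\Lambda^*\), and its Fourier series is its formal series.
  Each Fourier coefficient is eventually constant, because the charges
  lie in a strict cone.
  Hence the Fourier series of \(A(y)-y\) is given by the formal
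  product.
\end{proof}

\section{The Riemann--Hilbert problem}
\label{sec:rh}

Choose a generic point \(b_1\in U\).
An angle \(\phi\) is \emph{good} if \((b_1,\phi)\) is on no wall; this
excludes only countably many angles.
Let \(\Delta_\phi\) be the sector \(|\arg\zeta-\phi|<\pi/4\).
For good angles with \(|\phi-\phi'|<\pi/2\), let \(A_{\phi'\phi}\) be the
product along the short arc from \((b_1,\phi)\) to \((b_1,\phi')\).
Its charges are adapted to each
\(\zeta\in\Delta_\phi\cap\Delta_{\phi'}\), so Lemma~\ref{lem:product}
applies.
Note that \(A_{\phi'\phi}\) does not depend on the point \((b,\theta)\).

\begin{proposition}
  \label{prop:rh}
  There is an \(\eps_0>0\), depending only on~\(m\), with the following
  property.
  If \(\eps\leqslant\eps_0\), then for each \((b,\theta)\in U\times W\)
  there is a unique family of holomorphic maps
  \(y_\phi\colon\Delta_\phi\to W_\bC\), indexed by the good angles, such
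  that
  \begin{enumerate}
  \item\label{it:bound} \(|y_\phi-y^0|\leqslant1\),
  \item\label{it:jump} \(y_{\phi'}=A_{\phi'\phi}\circ y_\phi\) on
    \(\Delta_\phi\cap\Delta_{\phi'}\),
  \item\label{it:norm} \(y_\phi-y^0\) has limits \(\eta_0\) at \(0\) and
    \(\eta_\infty\) at \(\infty\), with \(\eta_0+\eta_\infty=0\).
  \end{enumerate}
  The family is smooth in \((b,\theta)\).
  The function \(y_\phi-y^0\) and its first derivatives in
  \((b,\theta)\) are \(O(\eps)\), uniformly in~\(\zeta\).
\end{proposition}

For \(b=b_1\) this is the problem posed in \cite{GMN}, written with
sector products as in \cite{Bridgeland}.

\begin{proof}
  Choose good angles \(\phi_j\), \(j\in\bZ/12\), within \(\pi/100\) of
  \(j\pi/6\).
  Let \(\Sigma_j\) be the closed sector from \(\phi_j\) to
  \(\phi_{j+1}\), and write
  \(A_{\phi_{j+1}\phi_j}(y)=y+f_j(y)\).
  Choose smooth functions \(\kappa_j(\arg\zeta)\) on \(\Sigma_j\) with
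  values in \([0,1]\) and derivative \(O(1)\), equal to \(0\) near
  \(\phi_j\) and to \(1\) near \(\phi_{j+1}\).
  For \(\zeta\in\Sigma_j\), Lemma~\ref{lem:product} and Cauchy's
  estimates bound each derivative of \(f_j\) on \(D_6\) by a constant
  times \(\eps e^{-t}\).
  Hence, for small~\(\eps\), \(u\in D_2\) and \(\kappa\in[0,1]\), the
  equation
  \[
    v+\kappa f_j(v)=u
  \]
  has a unique solution \(v=\Psi_j(u,\kappa)\in D_3\), which is
  holomorphic in~\(u\) and smooth in~\(\kappa\).

  We use the coordinate \(w=\log\zeta\) on the cylinder \(\bC^*\).
  For a continuous function \(G\) with \(e^{t/2}|G|\) bounded, put
  \[
    TG(w)=\frac1{2\pi}\int_{\bC^*}\coth\Bigl(\frac{w-w'}2\Bigr)G(w')\,
    dA(w').
  \]
  The kernel is locally integrable, and bounded away from its pole.
  So \(TG\) is continuous, with \(\sup|TG|=O(\sup e^{t/2}|G|)\).
  Moreover \(\partial_{\bar w}TG=G\) weakly, and the limits of \(TG\) at
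  the two ends are \(\pm\frac1{2\pi}\int G\,dA\).
  For continuous \(\eta\colon\bC^*\to W_\bC\) with
  \(\sup|\eta|<2\), define
  \[
    G(\eta)=(\partial_{\bar w}\kappa_j)\,
    f_j\bigl(\Psi_j(y^0+\eta,\kappa_j)\bigr)\qquad\text{on }\Sigma_j .
  \]
  Both \(G(\eta)\) and its derivative in \(\eta\) are \(O(\eps e^{-t})\).
  Thus \(\eta\mapsto TG(\eta)\) is a contraction of the ball
  \(\sup|\eta|\leqslant1\), and its fixed point is \(O(\eps)\).

  Let \(\eta\) be this fixed point, and put \(u=y^0+\eta\) and
  \(v_j=\Psi_j(u,\kappa_j)\) on~\(\Sigma_j\).
  Since \(\partial_{\bar w}u\) is bounded, \(u\) and \(v_j\) are locally
  of class \(W^{1,p}\) for all \(p<\infty\).
  Differentiating \(u=v_j+\kappa_jf_j(v_j)\) gives
  \[
    (1+\kappa_jDf_j)\,\partial_{\bar w}v_j=0,
  \]
  so \(v_j\) is holomorphic.
  Near the ray \(\phi_{j+1}\) the function \(u\) is holomorphic, and it
  equals \(A_{\phi_{j+1}\phi_j}\circ v_j\) on one side and \(v_{j+1}\) on
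  the other.
  Therefore \(y_\phi=A_{\phi\phi_j}\circ v_j\) on
  \(\Delta_\phi\cap\Sigma_j\) defines a holomorphic function on
  \(\Delta_\phi\), and \ref{it:jump} holds.
  As \(y_\phi-u=O(\eps e^{-t})\), we also have \ref{it:bound} and
  \ref{it:norm}.

  Conversely, suppose that \ref{it:bound}--\ref{it:norm} hold for the
  twelve angles~\(\phi_j\).
  Put \(u=(1-\kappa_j)y_{\phi_j}+\kappa_jy_{\phi_{j+1}}\) on
  \(\Sigma_j\) and \(\eta=u-y^0\).
  Then \(|\eta|\leqslant1\) and \(\partial_{\bar w}\eta=G(\eta)\).
  So \(\eta-TG(\eta)\) is bounded and holomorphic on \(\bC^*\), hence
  constant, and it vanishes by~\ref{it:norm}.
  This proves uniqueness, even when the conditions are only imposed at
  the angles~\(\phi_j\).

  Finally, the derivatives of \(y^0\) in \((b,\theta)\) grow at most
  linearly in~\(t\).
  Each derivative of \(G\) in \((b,\theta,\eta)\) is therefore bounded by
  \(\eps e^{-t}\) times a polynomial in~\(t\).
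  So \(TG\) is a smooth map into the space of bounded continuous
  functions, and its first derivatives are \(O(\eps)\).
  The implicit function theorem shows that \(\eta\) is smooth in
  \((b,\theta)\), with \(d\eta=O(\eps)\).
  Since \(du=O(t)\), we also have \(d(y_\phi-u)=O(\eps te^{-t})\).
\end{proof}

\section{Wall-crossing and the hyperKähler metric}
\label{sec:hk}

By \ref{it:jump} and Lemma~\ref{lem:product}, the closed two-form
\[
  \varpi(\zeta)=y_\phi(\zeta)^*Q,\qquad \zeta\in\Delta_\phi,
\]
on \(U\times W\) is independent of~\(\phi\).
It is thus holomorphic in \(\zeta\in\bC^*\).
By uniqueness, translating \(\theta\) by an element of
\(2\pi\Lambda^*\) adds a constant to \(y_\phi\), so \(\varpi\) descends
to~\(M|_U\).

Let \(U'\subset U\) be a neighbourhood of \(b_0\) so small that, for
each~\(\phi\), any two points of \(U'\) are joined in \(U\) by a line
segment in the coordinates \(\Im(e^{-i\phi}Z)\).

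\begin{lemma}
  \label{lem:wall}
  The form \(\varpi(\zeta)\) is independent of the choice of the generic
  point \(b_1\in U'\).
\end{lemma}

\begin{proof}
  Fix \(b_1\) and twelve angles \(\phi_j\) as above.
  In the coordinates \(\Im(e^{-i\phi_j}Z)\), the walls in
  \(U\times\{\phi_j\}\) lie in hyperplanes, and the irregular points lie
  in countably many subspaces of codimension two.
  So for almost every \(b_2\in U'\) the following hold: \(b_2\) is
  generic, the \(\phi_j\) are good for~\(b_2\), and the twelve segments
  from \((b_1,\phi_j)\) to \((b_2,\phi_j)\) are generic paths.

  Let \(H_j\) be the product along the \(j\)th segment.
  This segment crosses each wall at most once, and the charges of
  \(H_j\) are adapted to every \(\zeta\in\Delta_{\phi_j}\).
  Write \(A'\) for the products along arcs over~\(b_2\).
  Definition~\ref{def:bps}, applied to a rectangle, gives
  \[
    A'_{\phi_{j+1}\phi_j}\circ H_j=H_{j+1}\circ A_{\phi_{j+1}\phi_j}
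  \]
  formally.
  By Lemma~\ref{lem:product} this also holds analytically on \(D_2\), for
  \(\zeta\in\Delta_{\phi_j}\cap\Delta_{\phi_{j+1}}\).
  As \(H_j\) moves points by \(O(\eps e^{-t})\), the functions
  \(H_j\circ y_{\phi_j}\) satisfy \ref{it:bound}--\ref{it:norm} for the
  point~\(b_2\).
  By uniqueness they are the solution for~\(b_2\).
  Now \(H_j\) preserves \(Q\) and is independent of \((b,\theta)\), so
  \(b_1\) and \(b_2\) give the same form \(\varpi\).
  Any two choices of \(b_1\) may be compared with a common~\(b_2\).
\end{proof}

If the sets \(U'\) of two weak points meet, we may use the same
\(b_1\) for both.
On the overlap the two norms are within a factor~\(4\), so after
decreasing \(\eps_0\) each solution satisfies \ref{it:bound} for either
norm.
The solutions thus agree.
Hence \(\varpi(\zeta)\) is a globally defined smooth form over any open
set of \(\eps_0\)-weak points.

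The map \(y\mapsto-\bar y\) conjugates \(\cK_\gamma\) to
\(\cK_{-\gamma}\), and \(y^0(-1/\bar\zeta)=-\overline{y^0(\zeta)}\).
Since \(\Omega\) is even, uniqueness gives
\(y_{\phi+\pi}(-1/\bar\zeta)=-\overline{y_\phi(\zeta)}\), and so
\(\varpi(-1/\bar\zeta)=\overline{\varpi(\zeta)}\).
Proposition~\ref{prop:rh} also shows that \(\varpi(\zeta)\) differs from
\eqref{eq:sf} by \(O(\eps t)\).
Its Laurent series therefore has the form
\begin{equation}
  \label{eq:varpi}
  \varpi(\zeta)=\omega_1+\frac1{2i\zeta}\,\omega_+
  +\frac\zeta{2i}\,\bar\omega_+,\qquad \omega_+=\omega_2+i\omega_3,
\end{equation}
with closed real forms \(\omega_i=\omega_i^0+O(\eps)\).

It remains to check the quaternion identities.
As a pull-back from \(W_\bC\), the form \(\varpi(\zeta)\) has a kernel of
dimension at least \(2m\) in \(T_\bC M\).
Letting \(\zeta\to0\), the same is true of~\(\omega_+\).
For small \(\eps\), comparison with \(\omega_+^0\) shows that
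\(\ker\omega_+\) has dimension exactly \(2m\) and is transverse to its
conjugate.
It is thus the space \(T^{0,1}\) of an almost complex structure~\(I\).
Any \(v\in T^{0,1}\) is a limit of vectors
\(v_\zeta\in\ker\varpi(\zeta)\), along a sequence \(\zeta\to0\).
For \(v'\in T^{0,1}\) we have
\[
  0=\varpi(\zeta)(v_\zeta,v')=\omega_1(v_\zeta,v')+O(\zeta),
\]
so \(\omega_1\) has type \((1,1)\).
It is also non-degenerate for small~\(\eps\).

Define a metric \(g\) and an endomorphism \(J\) by
\(\omega_1=g(I\cdot,\cdot)\) and \(\omega_2=g(J\cdot,\cdot)\).
Because \(\omega_+\) has type \((2,0)\), we get \(IJ=-JI\) and
\(\omega_3=g(IJ\cdot,\cdot)\).
For \(v\in T^{0,1}\) and \(v'\in T^{1,0}\), equation \eqref{eq:varpi}
now reads
\[
  \varpi(\zeta)(v+v',\cdot)
  =i\,g\bigl((v'-\zeta Jv)-(v+\zeta^{-1}Jv'),\cdot\bigr).
\]
This vanishes exactly when \(v'=\zeta Jv\) and \(J^2v=-v\).
The kernel has dimension at least \(2m\), so \(J^2=-1\).
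The three forms \(\omega_i\) are closed, and Hitchin's lemma
\cite[Lemma~6.8]{Hitchin}, whose proof is valid in any signature, shows
that \(g\) is pseudo-hyperKähler.
We have proved:

\begin{theorem}
  \label{thm:hk}
  Let \(\Omega\) be a variation of BPS structures on~\(B\).
  Over any open set of \(\eps_0\)-weak points, \(M\) carries a unique
  smooth pseudo-hyperKähler structure whose Kähler forms over generic
  points are given by \eqref{eq:varpi}.
  Its metric \(g\) has the signature of~\(g^0\), and
  \(\omega_i-\omega_i^0=O(\eps)\) over \(\eps\)-weak points.

  In particular, if \(\Omega\) is convergent, then this applies over any
  relatively compact open subset of \(B\) for the central charge \(RZ\)
  with \(R\) large, and the correction decays exponentially
  in~\(R\).  \qed
\end{theorem}

\begin{remark}
  \label{rem:leading}
  Suppose the charges are mutually local, that is, those with
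  \(\Omega\ne0\) pair to zero.
  Then the solution is explicit:
  \[
    y=y^0+\frac1{4\pi i}\sum_\gamma\Omega(\gamma)\gamma^\sharp
    \int_{\bR_{>0}Z_\gamma}\frac{\zeta'+\zeta}{\zeta'-\zeta}
    \log\bigl(1-\sigma(\gamma)e^{y^0(\zeta')(\gamma)}\bigr)
    \frac{d\zeta'}{\zeta'} .
  \]
  This is the situation of \cite{CT}.
  In general, this formula holds up to terms quadratic in the jumps.
  Fix a generic point of a convergent variation, let \(\mu\) be the least
  value of \(|Z_\gamma|\) with \(\Omega(\gamma)\ne0\), and replace \(Z\)
  by \(RZ\).
  Then \eqref{eq:small} gives, as \(R\to\infty\),
  \[
    \eta_0=\frac i{2\pi}\sum_\gamma\Omega(\gamma)\chi(\gamma)
    K_0(2R|Z_\gamma|)\,\gamma^\sharp+o(e^{-7R\mu/3}),
  \]
  with \(K_0\) the modified Bessel function.
  As \(\omega_+=2RQ(dZ\wedge d(\theta-i\eta_0))\), the corrected
  structure is not invariant under translations in~\(\theta\).
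\end{remark}

\section{Twists and completeness}
\label{sec:twist}

Now let \(S\) be a simply-connected projective special Kähler manifold
with cone \(B=C\).
Let \(\Omega\) be a convergent variation of BPS structures that is
constant on the fibres of \(C\to S\).
We say that \(\Omega\) is \emph{uniform} if a single constant \(K\) in
\eqref{eq:convergent} serves for all points with \(R=1\).

Theorem~\ref{thm:hk} applies on a set \(M_0=\{R>R_0\}\), for some
continuous function \(R_0\) on~\(S\).
The differences \(\omega_i-\omega_i^0\) decay exponentially in~\(R\),
locally uniformly on~\(S\).
If \(\Omega\) is uniform, then the decay is uniform and \(R_0\) may be
taken constant.
We will increase \(R_0\) finitely many times.

Let \(X\) be the vector field with \(dZ(X)=-iZ\) and \(d\theta(X)=0\).
It generates a free circle action.
Rotating \(Z\) and \(\zeta\) through the same angle preserves \(y^0\),
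the walls and~\(\Omega\).
Therefore
\[
  L_X\omega_1=0,\qquad L_X\omega_+=-i\omega_+,
\]
and \(X\) is a Killing field for~\(g\).
In the semi-flat structure \(g^0(X,X)=-2R^2\) and
\(X\hook\omega_1^0=-d(R^2)\).

The closed forms \(\omega_1-\omega_1^0\) and
\(X\hook(\omega_1-\omega_1^0)\) have no periods, as one sees by scaling
cycles to \(R=\infty\).
So we may write
\[
  \omega_1-\omega_1^0=d\beta,\qquad
  X\hook(\omega_1-\omega_1^0)=-d\psi
\]
on \(M_0\), with \(\beta\) and \(\psi\) invariant under~\(X\).
Scaling paths in the same way shows that \(\psi\) has the same limit along
all radial rays.
We take this limit to be zero, and then \(\psi\) decays exponentially.
For \(c\in\bR\) put
\[
  f=R^2-c+\psi,\qquad f_H=f+g(X,X),
\]
so that \(X\hook\omega_1=-df\).

Let \(V\) be the quaternionic span of~\(X\).
For \(R_0\) large, \(g\) is negative definite on \(V\) and positive
definite on~\(V^\perp\), as this holds for~\(g^0\).
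The positive definite metric \(\hat g=g|_{V^\perp}-g|_V\) is then close
to~\(\hat g^0\), and we may assume
\begin{equation}
  \label{eq:estimates}
  \hat g\geqslant\tfrac12\hat g^0,\qquad |\psi|\leqslant1,\qquad
  \tfrac32R^2\leqslant-g(X,X)\leqslant3R^2 .
\end{equation}

We use the hyperKähler/quaternionic Kähler correspondence in the form of
\cite{MS14,MS15}, see also \cite{ACDM} and \cite[\S2.1]{CRT}.
Consider the elementary deformation
\begin{equation}
  \label{eq:gN}
  g_N=\frac1fg+\frac1{f^2}\Bigl((X^\flat)^2
  +\sum_{i=1}^3(X\hook\omega_i)^2\Bigr)
  =\frac1f\,g|_{V^\perp}+\frac{f_H}{f^2}\,g|_V .
\end{equation}
It is positive definite where \(f>0>f_H\).
Let \(P\) be a principal bundle over this set, with one-dimensional fibres
generated by~\(Y\) and with a connection of curvature
\(F=\omega_1+dX^\flat\).
Let \(X_P\) be the sum of \(f_HY\) and the horizontal lift of~\(X\).
The horizontal distribution transfers \(g_N\) to
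\(N=P/\langle X_P\rangle\).
The cited result is that this metric is quaternionic Kähler with negative
scalar curvature.
In dimension four this means Einstein and half conformally flat.

To make this global, we pass to the cover of \(M_0\) on which \(\theta\)
takes values in~\(W\).
There \(F=da\) for the \(X\)-invariant form
\begin{equation}
  \label{eq:a}
  a=\beta+X^\flat+\Re Q(Z,d\bar Z)-\tfrac12Q(\theta,d\theta).
\end{equation}
Let \(M_c\) be the subset \(f>0>f_H\) of this cover, and take
\(P=M_c\times\bR\) with connection \(d\tau+a\).
Since \(X\hook F=-df_H\), the function \(k=f_H-a(X)\) is constant, and
\(X_P=X+k\partial_\tau\).
This generates a free proper action of \(\bR\), or of a circle if
\(k=0\).
Thus \(N\) is a manifold.

\begin{theorem}
  \label{thm:qk}
  Let \(S\) be a simply-connected projective special Kähler manifold of
  complex dimension~\(n\), with a convergent variation of BPS
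  structures.
  For each \(c\in\bR\), the twist \(N\) is a smooth quaternionic Kähler
  manifold of dimension \(4n+4\) and negative scalar curvature.
  The set \(M_c\) contains all points of sufficiently large radius over
  any given compact subset of~\(S\).  \qed
\end{theorem}

For \(\Omega=0\) this is the one-loop deformed c-map, in the usual
coordinate \(\rho=R^2-c\).
The corrections are controlled by \(R\) rather than by~\(\rho\), and
\(\rho>0\) forces \(R^2>c\).
This leads to our main result.

\begin{theorem}
  \label{thm:complete}
  Suppose in addition that \(S\) is complete and \(\Omega\) is uniform.
  Then there is a \(c_0\) such that \(N\) is complete for every
  \(c\geqslant c_0\).
\end{theorem}

\begin{proof}
  Take \(R_0\) constant and \(c_0=R_0^2+2\).
  Where \(f\geqslant0\), the estimates \eqref{eq:estimates} give
  \[
    R^2\geqslant c-1>R_0^2,\qquad f\leqslant R^2,\qquad
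    f_H\leqslant-\tfrac12R^2 .
  \]
  So \(M_c=\{f>0\}\), and this set stays away from \(R=R_0\).
  From \eqref{eq:gN} and \eqref{eq:estimates} we get
  \begin{equation}
    \label{eq:lower}
    g_N\geqslant\frac1{4f}\,\hat g^0
    \qquad\text{and}\qquad
    g_N\geqslant\frac{f_H}{f^2g(X,X)}\,df^2\geqslant\frac{df^2}{6f^2}.
  \end{equation}

  Consider a curve of finite \(g_N\)-length in \(M_c\).
  By the second inequality in \eqref{eq:lower}, \(f\) stays in a compact
  subset of \((0,\infty)\), and hence \(R\) is bounded.
  By the first, the curve has finite length for~\(\hat g^0\).
  Since \(S\) is complete, \eqref{eq:cone} shows that its projection to
  \(C\) converges.
  The norms on \(W\) are comparable over compact sets, so \(\theta\)
  converges too.
  The limit point has \(R>R_0\) and \(f>0\).
  Thus \((M_c,g_N)\) is complete, and so is its quotient by the circle
  action of~\(X\).

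  The projection \(N\to M_c/S^1\) is a Riemannian submersion.
  It is also a principal bundle, for the group of isometries generated
  by~\(Y\).
  Hence \(N\) is complete.
\end{proof}

\section{Complete examples}
\label{sec:examples}

We start in the lowest dimension, where there is no wall-crossing but
the charges need not be mutually local.

\begin{example}
  \label{ex:four}
  Let \(S\) be a point, so \(C=\bC^*\) and \(\Lambda=\bZ^2\).
  Walls of non-proportional charges do not meet, and
  \(\|\gamma\|=\sqrt2|Z_\gamma|\) when \(R=1\).
  Thus \emph{every} even function
  \(\Omega\colon\bZ^2\setminus\{0\}\to\bZ\) of at most exponential growth
  is a uniform variation of BPS structures.
  For large~\(c\), we get a complete half conformally flat Einstein
  metric.

  This metric pulls back to the slice \(\{\arg Z=0\}\) of~\(P\), which
  covers~\(N\) and has coordinates \((R,\theta,\tau)\).
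  By \eqref{eq:a}, the maps
  \[
    (\theta,\tau)\longmapsto
    \bigl(\theta+\lambda,\tau+\tfrac12Q(\lambda,\theta)\bigr),
    \qquad\lambda\in2\pi\Lambda^*,
  \]
  are isometries.
  They generate a lattice in the Heisenberg group, and the quotient is a
  complete metric on the product of a line with a compact nilmanifold.
  Its volume density is comparable to
  \(|f_H|f^{-4}R\,dR=O(R^{-5})\,dR\).
  So the end \(R\to\infty\) has finite volume.
\end{example}

In higher dimensions we need charges that satisfy \eqref{eq:convergent}
uniformly on~\(S\).
These are provided by the attractor flow of Ferrara, Kallosh and
Strominger \cite{FKS}.

\begin{lemma}
  \label{lem:attractor}
  Let \(S\) be complete and simply-connected.
  There is a constant \(K\) with the following property.
  If \(\gamma\in\Lambda\otimes\bR\) has \(\gamma^\sharp=\Re Z(b_0)\) for
  some \(b_0\in C\), then on all of \(\{R=1\}\)
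  \[
    |Z_\gamma|\geqslant\tfrac12R(b_0),\qquad
    \|\gamma\|\leqslant K|Z_\gamma| .
  \]
\end{lemma}

\begin{proof}
  Let \(e,e_1,\dots,e_n\) be a unitary frame of \(E\) with \(e\in\bC Z\),
  and identify the \(e_i\) with a unitary frame of \(T^{1,0}S\).
  Recall the structure equation
  \(D_iD_je=\sum_k\Xi_{ijk}\bar e_k\), where \(\Xi\) is the cubic form.
  The Ricci tensor of \(S\) is \(-(n+1)g_S+\Xi\bar\Xi\), see
  \cite{Strominger,Lu}.
  By \cite[Theorem~1.1 and Remark~1.1]{Lu}, the Kähler metric
  \(2g_S+\Xi\bar\Xi\) has holomorphic sectional curvature bounded above
  by a negative constant.
  As \(g_S\) is complete with Ricci curvature bounded below, the Schwarz
  lemma \cite{Royden} gives a bound \(|\Xi|\leqslant L\).

  Put \(z=e(\gamma)\), \(z_i=e_i(\gamma)\) and \(u=\log|z|^2\).
  Where \(z\ne0\), the covariant derivatives of \(u\) on \(S\) are
  \[
    u_i=\frac{z_i}z,\qquad u_{i\bar\jmath}=\delta_{ij},\qquad
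    u_{ij}=\sum_k\Xi_{ijk}\frac{\bar z_k}z-u_iu_j .
  \]
  With \(p^2=\sum|u_i|^2\) we have \(\|\gamma\|^2=2|z|^2(1+p^2)\).
  At the point \(x_0\in S\) under \(b_0\), we have \(z_i=0\) and
  \(|z|=R(b_0)/2\).
  So \(x_0\) is a non-degenerate minimum of~\(u\).
  Let \(O\) be its basin for the downward gradient flow; this is open.

  Parametrise a gradient line leaving \(x_0\) by arc length~\(s\), and
  choose the frame so that \(u_1=p\).
  Then
  \[
    u'=2p,\qquad p'=1+\Re u_{11},\qquad |\Re u_{11}+p^2|\leqslant Lp,
    \qquad p(0)=0 .
  \]
  If \(p_0>0\) satisfies \(Lp_0+p_0^2\leqslant1/2\), it follows that
  \[
    \min(s/2,p_0)\leqslant p\leqslant L+1 .
  \]
  This proves the two estimates on~\(O\).

  It remains to show that \(O\) is closed.
  Suppose \(x_k\in O\) converge to~\(x\).
  The values \(u(x_k)\) are bounded, so the flow lines from \(x_k\) to
  \(x_0\) have bounded length.
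  They thus lie in a compact set on which \(z\ne0\).
  Outside a small closed ball about \(x_0\), contained in~\(O\), their
  speed is bounded below.
  They therefore reach this ball in bounded time, and by continuity so
  does the flow line of~\(x\).
  Hence \(O=S\).
\end{proof}

\begin{theorem}
  \label{thm:examples}
  Every complete simply-connected projective special Kähler manifold
  \(S\) of positive dimension carries a lattice and a uniform variation
  of BPS structures for which \(\Omega\) is not locally constant.
  For all large~\(c\), the corresponding instanton-corrected c-map metric
  is complete.
\end{theorem}

\begin{proof}
  The image of \(\Re Z\) is an open cone in~\(W\).
  Fix \(b_0\in C\) and an open convex cone \(\mathcal C\) in this image
  that contains \(\Re Z(b_0)\).
  The \(Q\)-orthogonal complement of \(\Re(\bC Z(b_0))\) is a non-zero
  symplectic subspace.
  Choose small vectors \(v_1,v_2\) in it with \(Q(v_1,v_2)>0\), and let
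  \(\gamma_i^\sharp=r(\Re Z(b_0)+v_i)\in\mathcal C\).
  We fix \(r>0\) so that \(\langle\gamma_1,\gamma_2\rangle=1\), extend
  \(\gamma_1,\gamma_2\) to a symplectic basis, and let \(\Lambda\) be its
  integer span.

  By Lemma~\ref{lem:attractor}, no positive combination of \(Z_{\gamma_1}\)
  and \(Z_{\gamma_2}\) vanishes.
  The holomorphic function \(q=Z_{\gamma_1}/Z_{\gamma_2}\) on \(S\) is
  therefore never a negative real number.
  It is not constant, and \(q(b_0)=1\), so \(\Im q\) takes both signs.
  Put \(\Omega(\pm\gamma_1)=\Omega(\pm\gamma_2)=1\).
  Put \(\Omega(\pm(\gamma_1+\gamma_2))=1\) for one sign of \(\Im q\), and
  let \(\Omega\) vanish otherwise.
  Walls with \(\Omega\ne0\) meet only where \(q>0\).
  There the condition of Definition~\ref{def:bps} is the pentagon
  identity \cite[\S1.4]{KS08},
  \[
    \cK_{\gamma_1}\cK_{\gamma_2}
    =\cK_{\gamma_2}\cK_{\gamma_1+\gamma_2}\cK_{\gamma_1},
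  \]
  up to interchanging the labels; this determines which sign of
  \(\Im q\) to take.
  Lemma~\ref{lem:attractor} applies to the three charges \(\gamma_1\),
  \(\gamma_2\), \(\gamma_1+\gamma_2\), so \(\Omega\) is uniform.
  The last statement is now Theorem~\ref{thm:complete}.
\end{proof}

\begin{remark}
  Taking instead \(\langle\gamma_1,\gamma_2\rangle=2\), and a lattice
  containing these charges, the corresponding identity in
  \cite[\S1.4]{KS08} gives infinitely many charges on one side of the
  locus \(q>0\), with \(\Omega\in\{1,-2\}\).
  Up to sign they lie in the cone spanned by \(\gamma_1\) and
  \(\gamma_2\), where the lower bound in Lemma~\ref{lem:attractor} grows
  linearly.
  This variation is thus also uniform.
\end{remark}

Left-invariant metrics are complete, so Theorem~\ref{thm:examples}
applies to all simply-connected projective special Kähler groups.
Each homogeneous quaternionic Kähler manifold obtained in \cite{MS20}
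therefore has complete instanton corrections of its one-loop
deformation.

\end{document}
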